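\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sS}{\mathscr S}
\newcommand{\bL}{\mathbf L}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
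\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Root modules over quantum affine algebras]{Classification of root modules over quantum affine algebras via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the root modules over an arbitrary quantum affine algebra. Each of them is obtained from fundamental modules by a sequence of reflections, and up to duality they correspond bijectively to the conjugates of the generators in a braid group of simply-laced type. The reflections attached in this way to root modules satisfy the relations conjectured by Kashiwara, Kim, Oh and Park, which proves their conjecture at the level of Grothendieck rings. The main tool is a separation theorem for strongly unmixed simple modules.
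\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $U_q'(\fg)$ be a quantum affine algebra, twisted or not, and let $\sC$ be its Hernandez-Leclerc category of finite-dimensional modules \cite{HL10, KKOP22}. This is a rigid monoidal category, and we write $\sD$ for its right dual functor. Tensor products in $\sC$ are governed by the poles of normalized $R$-matrices. Kashiwara, Kim, Oh and Park \cite{KKOP20} recorded these poles in an integer $\fd(M,N)\ge 0$, defined for any two simple modules $M,N$.

A {\em root module} \cite{KKOP21, KKOP24a} is a simple module $L$ such that $L\otimes L$ is simple and
\begin{equation}\label{eq:root}
\fd(\sD^kL,L)=\delta_{k,1}+\delta_{k,-1},\qquad \forall k\in\Z.
\end{equation}
The fundamental modules are root modules. Suitable families $\bL=(L_i)$ of root modules, called strong duality data, are the input for those Schur-Weyl duality functors of Kang, Kashiwara and Kim \cite{KKK18} on which the PBW theory of $\sC$ is built \cite{KKOP24a}. A strong duality datum can be reflected at any of its members, and this produces further root modules.

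A simply-laced root system of finite type is attached to $\sC$ \cite{KKOP22}; let $\Br$ be its braid group, with generators $\sigma_i$ $(i\in I)$. For $\fg$ of untwisted type ADE, Hernandez and Leclerc \cite{HL15} related the quantum Grothendieck ring of $\sC$ to the derived Hall algebra of a Dynkin quiver. An action of $\Br$ on this ring was found in \cite{KKOP21}; see also \cite{JLO23, KKOP24b}, and \cite{Pa23} for a crystal version. The generator $\sigma_i$ acts as a reflection in one particular fundamental module $L_i^0$.

Kashiwara, Kim, Oh and Park conjectured in \cite[\S5]{KKOP21} that every root module has a reflection of its own. They predicted a monoidal autofunctor $\sS_L$ of $\sC$ for each root module $L$, inducing $\sigma_i$ when $L=L^0_i$, such that
\begin{align}
\sS_L\sS_{L'}&\cong\sS_{L'}\sS_L, &&\text{if } \fd(\sD^kL,L')=0 \text{ for all }k\in\Z, \label{eq:R1}\\
\sS_L\sS_{L'}\sS_L&\cong\sS_{L'}\sS_L\sS_{L'}, &&\text{if } \fd(\sD^kL,L')=\delta_{k,0} \text{ for all }k\in\Z. \label{eq:R2}
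\end{align}

\subsection{The goal}

The conjecture contains two problems. One is to lift the action of $\Br$ to functors. The other is already present for Grothendieck rings. The condition \eqref{eq:root} is numerical, and it does not say that $L$ is related to the modules $L_i^0$ by reflections. Thus one has to find all root modules, attach a well-defined reflection to each of them, and deduce relations between two reflections from the numbers $\fd(\sD^kL,L')$ alone.

We solve the second problem for all quantum affine algebras. We do not construct the functors; Remark~\ref{rem:functor} explains how our results reduce the conjecture to the first problem.

Throughout, $\bL^0=(L_i^0)_{i\in I}$ is a fixed complete duality datum consisting of fundamental modules. The group $\Br$ acts from the right on complete duality data by reflections; see \S\ref{subsec:data} and \S\ref{subsec:action}.

\subsection{The main results}

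Our first theorem classifies root modules, one at a time and in families.

\begin{mainthm}[Theorem~\ref{thm:class}]\label{thm:A}
Let $\cM$ be a finite set of root modules in $\sC$ such that $\fd(\sD^kM,N)=0$ for all $k\neq0$ and all distinct $M,N\in\cM$. Then there exists $b\in\Br$ such that every module in $\cM$ is a member of $\bL^0b$.

In particular, the root modules in $\sC$ are exactly the members of the data $\bL^0b$, for $b\in\Br$.
\end{mainthm}

No assumption is made on the size of $\cM$, on the numbers $\fd(M,N)$, or on the subcategory generated by $\cM$. It follows, for instance, that the Cartan matrix of a strong duality datum in $\sC$ must be a principal submatrix of the one attached to $\sC$ (Corollary~\ref{cor:Cartan}).

We write $M\nabla N$ for the head of $M\otimes N$, and $K(\sC)$ for the Grothendieck ring.

\begin{mainthm}[Theorems~\ref{thm:sigma}, \ref{thm:T}]\label{thm:B}
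For a root module $L$, choose $b\in\Br$ and $i\in I$ such that $L$ is the $i$th member of $\bL^0b$, and set $\sigma_L=b\sigma_ib^{-1}$.
\begin{enumerate}
\item The element $\sigma_L$ depends only on $L$. The map $L\mapsto\sigma_L$ induces a bijection from the set of $\sD$-orbits of root modules to the conjugacy class of the generators in $\Br$.
\item The elements $\sigma_L$ satisfy the relations \eqref{eq:R1}--\eqref{eq:R2}.
\item They act on $K(\sC)$ by ring automorphisms $T_L$, which commute with $\sD$ and permute the classes of root modules. We have $T_L[L]=[\sD L]$, and for a root module $L'$,
\[
T_L[L']=\begin{cases}[L'], &\text{if } \fd(\sD^kL,L')=0 \text{ for all }k,\\
[L\nabla L'], &\text{if } \fd(\sD^kL,L')=\delta_{k,0} \text{ for all }k.\end{cases}
\]
\end{enumerate}
\end{mainthm}

For $\fg$ of type $A_n^{(1)}$, the conjugates of the generators are the half twists. So root modules are parametrized, up to duality, by the isotopy classes of simple arcs joining two marked points in a disc with $n+1$ marked points.

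Theorem~\ref{thm:A} is derived from a statement about arbitrary simple modules, whose tensor squares need not be simple. Let $\Irr_+(\bL)$, respectively $\Irr_-(\bL)$, be the set of composition factors of tensor products of the modules $\sD^kL_i$ with $k\ge0$, respectively $k<0$.

\begin{mainthm}[Theorem~\ref{thm:sep}]\label{thm:C}
For finite sets $\cM,\cN$ of simple modules in $\sC$, the following are equivalent:
\begin{enumerate}
\item $\fd(\sD^kM,N)=0$ for all $k\ge1$, $M\in\cM$ and $N\in\cN$;
\item $\cM\subseteq\Irr_+(\bL)$ and $\cN\subseteq\Irr_-(\bL)$ for some $\bL\in\bL^0\Br$.
\end{enumerate}
\end{mainthm}

Pairs $(M,N)$ as in (1) are called strongly unmixed in \cite{KKOP24a}. As a consequence, a simple module $M$ comes from a quiver Hecke algebra through the duality functor of some complete duality datum if and only if $\fd(\sD^kM,M)=0$ for all $k\ge2$ (Corollary~\ref{cor:heart}).

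\subsection{Our approach}

Root modules behave like spherical objects in a $2$-Calabi-Yau category, with $\sD$ in the role of the shift and $\fd$ in the role of $\dim\operatorname{Ext}^1$. Spherical objects of Dynkin type were classified by Ishii and Uehara \cite{IU05} in type A, and by Bapat, Deopurkar and Licata \cite{BDL23} and Hara and Wemyss \cite{HW22} in general. We borrow from the last two papers the strategy of shortening an object by successive tilts, using the vanishing of its negative self-extensions.

In a triangulated category, this strategy depends on composing a map out of the top cohomology of an object with a map into its bottom cohomology. The number $\fd$ is the order of a pole, so there is no such composition in $\sC$. Our substitute is Proposition~\ref{prop:contraction}. Suppose the highest cuspidal factor of a negative module $X$ is dual to the lowest cuspidal factor of a positive module $Y$. Evaluating one against the other gives a nonzero morphism $X\otimes Y\to X'\otimes Y'$, and unitriangularity shows that it kills the socle. Hence $\fd(X,Y)>0$, which is the input for Theorem~\ref{thm:C}.

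For a root module $L$ we use the same morphism once more, with $X\otimes Y=\sD^{-1}L\otimes L$. This module has length two, so the image must be trivial, and this forces $L$ to be a member of the datum.

For Theorem~\ref{thm:B}(1) we compare a partial order on duality data with divisibility in the braid monoid. Here we follow the method which Brav and Thomas \cite{BT11} used for spherical twists.

\subsection{The organization}

Section~\ref{sec:prelim} collects the results on $R$-matrices and PBW theory that we quote. In Section~\ref{sec:sep} we construct the contraction morphism and prove Theorem~\ref{thm:C}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:class}, and Theorem~\ref{thm:B} in Section~\ref{sec:refl}.

\section{Quantum affine algebras and duality data}\label{sec:prelim}

In this section, we state the known results on which the paper relies, mainly from \cite{KKOP20, KKOP24a}, and record some direct consequences.

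\subsection{Notations}

The ground field is the algebraic closure of $\mathbb C(q)$, and $\sC$ is the category denoted by $\sC^0_\fg$ in \cite{KKOP24a}. Isomorphic simple modules are identified, and $\one$ is the trivial module. The tensor product is exact, and $K(\sC)$ is commutative. The right dual $\sD$ is an exact contravariant equivalence with $\sD(M\otimes N)\cong\sD N\otimes\sD M$, and there are natural isomorphisms
\begin{align}
\Hom(M\otimes X,Y)&\cong\Hom(X,\sD M\otimes Y), \label{eq:adj1}\\
\Hom(X\otimes\sD M,Y)&\cong\Hom(X,Y\otimes M). \label{eq:adj2}
\end{align}
A simple module $M$ is {\em real} if $M\otimes M$ is simple.

Let $C=(c_{ij})_{i,j\in I}$ be the simply-laced Cartan matrix attached to $\sC$ in \cite{KKOP22}. We write

$\triangleright$ $W$ for its Weyl group, with simple reflections $s_i$ and simple roots $\alpha_i$;

$\triangleright$ $w_0$ for the longest element, $\ell$ for its length, and $\alpha_{i^*}=-w_0\alpha_i$;

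$\triangleright$ $\Br^+\subseteq\Br$ for the monoid generated by the $\sigma_i$;

$\triangleright$ $\sigma_w\in\Br^+$ for the lift of $w\in W$ along a reduced word, and $\Delta=\sigma_{w_0}$;

$\triangleright$ $\Delta_{ij}$ for $\sigma_i\sigma_j$ if $c_{ij}=0$, and for $\sigma_i\sigma_j\sigma_i$ if $c_{ij}=-1$.

\noindent
By \cite{BS72}, $\Delta^2$ is central, every $b\in\Br$ satisfies $b\Delta^{2n}\in\Br^+$ for large $n$, and $\sigma_i\Br^+\cap\,\sigma_j\Br^+=\Delta_{ij}\Br^+$ for $i\ne j$.

\subsection{The invariant $\fd$}

For simple modules $M,N$, let $d_{M,N}(z)$ be the denominator of the normalized $R$-matrix from $M\otimes N_z$ to $N_z\otimes M$. Then $\fd(M,N)$ is the order of vanishing of $d_{M,N}(z)d_{N,M}(z^{-1})$ at $z=1$.

\begin{proposition}[{\cite[\S\S3--4]{KKOP20}, \cite[\S2]{KKOP24a}}]\label{prop:d}
Let $L,M,N$ be simple modules.
\begin{enumerate}
\item $\fd(M,N)=\fd(N,M)=\fd(\sD M,\sD N)$, and $\fd(M,\one)=0$.
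\item If $S$ is a composition factor of $M\otimes N$, then $\fd(L,S)\le\fd(L,M)+\fd(L,N)$.
\item If $\fd(M,N)=0$, then $M\otimes N\cong N\otimes M$.
\item If $M$ is real and $\fd(M,N)=1$, then $M\otimes N$ has length $2$.
\end{enumerate}
\end{proposition}

Part (3) holds because the two normalized $R$-matrices are inverse to each other and both are regular at $z=1$. Part (2) extends by induction to any number of tensor factors, and we refer to it as {\em subadditivity}.

\subsection{Duality data}\label{subsec:data}

A {\em strong duality datum} of type $C$ is a family $\bL=(L_i)_{i\in I}$ of root modules, its {\em members}, such that $\fd(\sD^kL_i,L_j)=-\delta_{k,0}\,c_{ij}$ for $i\ne j$. The same definition is used for other simply-laced Cartan matrices of finite type. Together with \eqref{eq:root} it gives, for all $i,j\in I$,
\begin{equation}\label{eq:far}
\fd(\sD^{\pm1}L_i,L_j)=\delta_{ij},\qquad \fd(\sD^kL_i,L_j)=0\quad(|k|\ge2).
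\end{equation}

Let $R$ be the symmetric quiver Hecke algebra of type $C$, with one-dimensional modules $L(i)$. Every finite-dimensional graded simple $R$-module is a quotient of a convolution product of modules $L(i)$, up to a grading shift. Let $F_\bL\colon R\text{-gmod}\to\sC$ be the duality functor of \cite{KKK18}. It is exact and monoidal, it forgets grading shifts, and it sends $L(i)$ to $L_i$.

\begin{proposition}[{\cite[\S4]{KKOP24a}}]\label{prop:F}
Let $N$ be a simple $R$-module. Then $F_\bL(N)$ is simple, and
\[
\fd(\sD L_i,F_\bL(N))=\varepsilon_i(N),\qquad \fd(\sD^{-1}L_i,F_\bL(N))=\varepsilon_i^*(N),
\]
where $\varepsilon_i,\varepsilon_i^*$ are the usual crystal functions. In particular, if $F_\bL(N)\ne\one$, then each of these two numbers is positive for some $i$.
\end{proposition}

The datum $\bL$ is {\em complete} if every simple module of $\sC$ is the head of a product $\cdots\otimes\sD M_1\otimes M_0\otimes\sD^{-1}M_{-1}\otimes\cdots$, where the $M_k$ are images of simple modules under $F_\bL$, almost all equal to $\one$. Complete duality data consisting of fundamental modules exist in every type \cite[\S6]{KKOP24a}. From now on, a {\em datum} means a complete duality datum of type $C$.

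For $i\in I$, the reflections $\bL\sigma_i$ and $\bL\sigma_i^{-1}$ are defined by
\begin{equation}\label{eq:refl}
(\bL\sigma_i)_j=\begin{cases}\sD L_i, & j=i,\\ L_i\nabla L_j, & c_{ij}=-1,\\ L_j, & c_{ij}=0,\end{cases}
\qquad
(\bL\sigma_i^{-1})_j=\begin{cases}\sD^{-1} L_i, & j=i,\\ L_j\nabla L_i, & c_{ij}=-1,\\ L_j, & c_{ij}=0.\end{cases}
\end{equation}
These are mutually inverse permutations of the set of data \cite[\S\S5--6]{KKOP24a}.

\subsection{Cuspidal modules}

A {\em word} will mean a reduced word $\bi=(i_1,\dots,i_\ell)$ for $w_0$. Set $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, so that $\beta_1=\alpha_{i_1}$ and $\beta_\ell=\alpha_{i_\ell^*}$. Let $V_1,\dots,V_\ell$ be the cuspidal $R$-modules of $\bi$. Their classes are the dual PBW root vectors \cite{Ka14, Mc15}. Thus they generate the Grothendieck ring of $R$-gmod with the grading forgotten; $V_k$ depends only on $s_{i_1}\cdots s_{i_{k-1}}\in W$ and $i_k$; and $V_k=L(j)$ if $\beta_k=\alpha_j$.

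For a datum $\bL$, define $S_k=S_k(\bL,\bi)$, for $k\in\Z$, by
\[
S_k=F_\bL(V_k)\quad(1\le k\le\ell),\qquad S_{k+\ell}=\sD S_k.
\]
For a finitely supported sequence $\ba=(a_k)_{k\in\Z}$ in $\N$, set
\begin{align*}
P(\ba)&=\cdots\otimes S_1^{\otimes a_1}\otimes S_0^{\otimes a_0}\otimes S_{-1}^{\otimes a_{-1}}\otimes\cdots,\\
P^{\rm op}(\ba)&=\cdots\otimes S_{-1}^{\otimes a_{-1}}\otimes S_0^{\otimes a_0}\otimes S_{1}^{\otimes a_{1}}\otimes\cdots.
\end{align*}

\begin{theorem}[{\cite[\S\S5--6]{KKOP24a}}]\label{thm:PBW}
Let $\bL$ be a datum and $\bi$ a word.
\begin{enumerate}
\item $\fd(\sD S_k,S_m)=0$ for $k>m$.
\item The head $V(\ba)$ of $P(\ba)$ is simple, and it is also the socle of $P^{\rm op}(\ba)$. Every simple module of $\sC$ equals $V(\ba)$ for a unique $\ba$.
\item The module $V(\ba)$ occurs once in $P(\ba)$. If $V(\bb)$ is another composition factor of $P(\ba)$, then $b_k<a_k$ both at the smallest and at the largest index $k$ where $\ba$ and $\bb$ differ.
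\item For $\bi'=(i_2,\dots,i_\ell,i_1^*)$, we have $S_k(\bL\sigma_{i_1},\bi')=S_{k+1}(\bL,\bi)$ for all $k\in\Z$.
\end{enumerate}
\end{theorem}

We call $\ba$ the {\em $\bi$-parameter} of $V(\ba)$, and write $V_\bi(\ba)$ when several words are in use. Let $\be_k$ be the parameter of $S_k$.

\begin{lemma}\label{lem:basic}
Let $\bL$ be a datum and $\bi$ a word.
\begin{enumerate}
\item $\sD V(\ba)=V(\ba')$, where $a'_{k+\ell}=a_k$.
\item Let $J\subseteq\Z$ be an interval, possibly unbounded. Every composition factor of a tensor product of modules $S_k$ with $k\in J$ has parameter supported in $J$.
\item Suppose $k\ge m$ for all $k\in\supp\ba$ and $m\in\supp\bb$. Then $V(\ba+\bb)$ is the head of $V(\ba)\otimes V(\bb)$ and the socle of $V(\bb)\otimes V(\ba)$, and it occurs once in each.
\item The images of simple modules under $F_\bL$ are the $V(\ba)$ with $\supp\ba\subseteq[1,\ell]$.
\end{enumerate}
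\end{lemma}

\begin{proof}
Part (1) holds since $\sD P(\ba)\cong P^{\rm op}(\ba')$. The tensor product in (2) has the same class in $K(\sC)$ as some $P(\ba)$ with $\supp\ba\subseteq J$, and Theorem~\ref{thm:PBW}(3) applies. In (3), the first product is a quotient of $P(\ba+\bb)$ and the second is a submodule of $P^{\rm op}(\ba+\bb)$.

For (4), the image of a simple module is a quotient of a tensor product of members of $\bL$, so its parameter is supported in $[1,\ell]$ by (2). Conversely, for such a parameter $\ba$ we have $P(\ba)=F_\bL(Q)$, where $Q$ is a convolution product of cuspidal modules. If $N$ is a simple quotient of $Q$, then $F_\bL(N)=V(\ba)$.
\end{proof}

\subsection{The braid group action on data}\label{subsec:action}

The next lemma is a direct consequence of Theorem~\ref{thm:PBW}(4); compare \cite{KKOP24b, Pa23}.

\begin{lemma}\label{lem:action}
The reflections \eqref{eq:refl} define a right action of $\Br$ on the set of data. Moreover, $(\bL\Delta)_j=\sD L_{j^*}$ for all $j$, and $(\bL\sigma_j\sigma_i)_j=L_i$ whenever $c_{ij}=-1$.
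\end{lemma}

\begin{proof}
Let $\bi$ be a word and $w=s_{i_1}\cdots s_{i_t}$. The word $(i_{t+1},\dots,i_\ell,i_1^*,\dots,i_t^*)$ has roots
\[
w^{-1}\beta_{t+1},\dots,w^{-1}\beta_\ell,\ -w^{-1}\beta_1,\dots,-w^{-1}\beta_t.
\]
Applying Theorem~\ref{thm:PBW}(4) $t$ times, we obtain
\begin{equation}\label{eq:member}
(\bL\sigma_{i_1}\cdots\sigma_{i_t})_m=\begin{cases}S_k, &\text{if } w\alpha_m=\beta_k \quad(\text{so } t<k\le\ell),\\ \sD S_k, &\text{if } w\alpha_m=-\beta_k\quad(\text{so } 1\le k\le t).\end{cases}
\end{equation}
Now let $w$ be the longest element of $\langle s_i,s_j\rangle$, and take two words which begin with the two reduced words of $w$ and agree afterwards. They have the same $S_k$ for $t<k\le\ell$. In the second case of \eqref{eq:member}, $\beta_k$ is a simple root, so $S_k$ is the corresponding member of $\bL$ for both words. This proves the braid relations. The last two claims are the cases $w=w_0$ and $w=s_js_i$ of \eqref{eq:member}.
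\end{proof}

\section{A separation theorem}\label{sec:sep}

In this section, we show that strongly unmixed simple modules can be placed on the two sides of a datum.

\subsection{Positive and negative modules}

Recall the sets $\Irr_\pm(\bL)$ from the introduction. The empty tensor product is allowed, so both contain $\one$. Both are closed under taking composition factors of tensor products. The set $\Irr_+(\bL)$ is stable under $\sD$, and $\Irr_\pm(\bL\Delta)=\sD\Irr_\pm(\bL)$ by Lemma~\ref{lem:action}.

\begin{lemma}\label{lem:pm}
Let $\bL$ be a datum, $\bi$ a word, $0\le t\le\ell$, and $\bL'=\bL\sigma_{i_1}\cdots\sigma_{i_t}$. For the simple module $V(\ba)$ formed with $(\bL,\bi)$, we have
\[
V(\ba)\in\Irr_+(\bL')\iff\supp\ba\subseteq\Z_{>t},\qquad
V(\ba)\in\Irr_-(\bL')\iff\supp\ba\subseteq\Z_{\le t}.
\]
In particular, $\Irr_+(\bL)\cap\Irr_-(\bL)=\{\one\}$, and for every $i\in I$,
\begin{equation}\label{eq:mono}
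\Irr_+(\bL\sigma_i)\subseteq\Irr_+(\bL)\setminus\{L_i\},\qquad \Irr_-(\bL)\subseteq\Irr_-(\bL\sigma_i).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:PBW}(4) we may assume $t=0$. For $n\ell<k\le(n+1)\ell$, the module $S_k$ is a composition factor of a tensor product of modules $\sD^nL_i$. Conversely, each $\sD^nL_i$ is one of these $S_k$. Both equivalences now follow from Lemma~\ref{lem:basic}(2). For \eqref{eq:mono}, use a word beginning with $i$.
\end{proof}

\subsection{A contraction morphism}

Fix a datum $\bL$ and modules $X\in\Irr_-(\bL)$, $Y\in\Irr_+(\bL)$. By Lemmas~\ref{lem:basic}(3) and \ref{lem:pm}, the module $Y\nabla X$ is simple, it is the socle of $X\otimes Y$, and it occurs once in $X\otimes Y$. If $\fd(X,Y)=0$, then it is also the head of $X\otimes Y$, by Proposition~\ref{prop:d}(3). Hence
\begin{equation}\label{eq:simple}
\fd(X,Y)=0\ \Longrightarrow\ X\otimes Y\cong Y\nabla X.
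\end{equation}

Fix also $j\in I$. Choose a word $\bi$ with $\beta_\ell=\alpha_j$ and a word $\bj$ beginning with $j$, so that
\[
S_0(\bL,\bi)=\sD^{-1}L_j,\qquad S_1(\bL,\bj)=L_j.
\]
Write $X=V_\bi(\ba)$ and $Y=V_\bj(\bb)$. Note that different words are used for $X$ and for $Y$.

\begin{proposition}\label{prop:contraction}
Suppose $a_0>0$ and $b_1>0$. Set
\[
X'=V_\bi(\ba-\be_0)\in\Irr_-(\bL),\qquad Y'=V_\bj(\bb-\be_1)\in\Irr_+(\bL).
\]
Then there is a nonzero morphism $X\otimes Y\to X'\otimes Y'$, and $Y\nabla X$ is not a composition factor of $X'\otimes Y'$. Consequently, $\fd(X,Y)>0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:basic}(3) gives embeddings
\[
X\hookrightarrow X'\otimes\sD^{-1}L_j,\qquad g\colon Y\hookrightarrow L_j\otimes Y'.
\]
By \eqref{eq:adj2}, the first corresponds to a nonzero morphism $f\colon X\otimes L_j\to X'$. By \eqref{eq:adj1}, $f$ corresponds to a nonzero morphism $f^\sharp\colon L_j\to\sD X\otimes X'$, which is injective since $L_j$ is simple. The composite
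\[
X\otimes Y\xrightarrow{\,1\otimes g\,}X\otimes L_j\otimes Y'\xrightarrow{\,f\otimes1\,}X'\otimes Y'
\]
corresponds under \eqref{eq:adj1} to the injective morphism $(f^\sharp\otimes1)\circ g$. Therefore it is nonzero.

Let $\bc$ and $\bc'$ be the $\bi$-parameters of $Y$ and $Y'$. Both are supported in $\Z_{\ge1}$, by Lemma~\ref{lem:pm}. Then $Y\nabla X=V_\bi(\ba+\bc)$, while every composition factor of $X'\otimes Y'$ is a composition factor of $P(\ba-\be_0+\bc')$, formed with the word $\bi$. The smallest index at which $\ba+\bc$ and $\ba-\be_0+\bc'$ differ is $0$, and there the first sequence is the larger one. By Theorem~\ref{thm:PBW}(3), $Y\nabla X$ does not occur in $X'\otimes Y'$. The last claim follows from \eqref{eq:simple}.
\end{proof}

The hypotheses of the proposition can be stated without reference to words.

\begin{corollary}\label{cor:detect}
With the notation above, we have
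\begin{align*}
a_0>0&\iff\fd(L_j,X)>0,\\
b_1>0&\iff\fd(\sD^{-1}L_j,Y)>0\iff Y\notin\Irr_+(\bL\sigma_j).
\end{align*}
\end{corollary}

\begin{proof}
If $a_0>0$, apply Proposition~\ref{prop:contraction} to the pair $(X,L_j)$. If $a_0=0$, then $X$ is a quotient of a product of modules $S_k(\bL,\bi)$ with $k<0$. As $L_j=\sD S_0(\bL,\bi)$, Theorem~\ref{thm:PBW}(1) and subadditivity give $\fd(L_j,X)=0$.

If $b_1>0$, apply Proposition~\ref{prop:contraction} to the pair $(\sD^{-1}L_j,Y)$. If $b_1=0$, use that $\fd(\sD^{-1}S_1,S_k)=\fd(\sD S_k,S_1)=0$ for $k>1$, with the word $\bj$. The last equivalence is contained in Lemma~\ref{lem:pm}.
\end{proof}

\subsection{Two lemmas on reflections}

The first lemma supplies an index $j$ to which the contraction can be applied.

\begin{lemma}\label{lem:top}
If $X\in\Irr_-(\bL)$ and $\sD X\notin\Irr_-(\bL)$, then $\fd(L_j,X)>0$ for some $j\in I$.
\end{lemma}

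\begin{proof}
Choose any word, and split the parameter of $X$ into its parts supported in $(-\ell,0]$ and in $\Z_{\le-\ell}$. This writes $X=X_1\nabla X_2$ with
\[
X_1\in\Irr_-(\bL)\cap\sD^{-1}\Irr_+(\bL),\qquad X_2\in\sD^{-1}\Irr_-(\bL).
\]
The hypothesis says that $X_1\ne\one$. By Lemma~\ref{lem:basic}(4) and Proposition~\ref{prop:F}, there is $j$ with $\fd(L_j,X_1)=\fd(\sD L_j,\sD X_1)>0$.

Now take a word $\bi$ with $\beta_\ell=\alpha_j$. By Lemma~\ref{lem:pm}, the $\bi$-parameters of $X_1$ and $X_2$ are again supported in $(-\ell,0]$ and $\Z_{\le-\ell}$. So their sum is the $\bi$-parameter of $X$, by Lemma~\ref{lem:basic}(3). Thus $X$ and $X_1$ have the same $0$th coordinate, and Corollary~\ref{cor:detect} gives $\fd(L_j,X)>0$.
\end{proof}

The second lemma reflects a datum as far as a given set of positive modules allows.

\begin{lemma}\label{lem:sweep}
Let $\cM\subseteq\Irr_+(\bL)$. Choose $w\in W$ of maximal length such that $\cM\subseteq\Irr_+(\bL\sigma_w)$, and set $\bL'=\bL\sigma_w$. Then $\Irr_-(\bL)\subseteq\Irr_-(\bL')$. Moreover, if $X\in\Irr_-(\bL)$ and $\sD X\notin\Irr_-(\bL')$, then there exist $j\in I$ and $Y\in\cM$ such that
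\[
\fd(L'_j,X)>0,\qquad Y\notin\Irr_+(\bL'\sigma_j).
\]
In particular, Proposition~\ref{prop:contraction} applies to $\bL',j,X,Y$, and $\fd(X,Y)>0$.
\end{lemma}

\begin{proof}
The inclusion follows from \eqref{eq:mono}. Lemma~\ref{lem:top}, applied to $\bL'$, gives $j$ with $\fd(L'_j,X)>0$.

Suppose $ws_j<w$, and set $\bL''=\bL\sigma_{ws_j}$. Then $\bL'=\bL''\sigma_j$, so $L'_j=\sD L''_j$. By \eqref{eq:mono}, $X$ is a composition factor of a product of modules $\sD^kL''_i$ with $k\le-1$. Hence $\fd(L'_j,X)=0$ by \eqref{eq:far} and subadditivity, a contradiction.

Therefore $ws_j>w$, and $\bL\sigma_{ws_j}=\bL'\sigma_j$. The maximality of $w$ provides $Y$. The last sentence follows from Corollary~\ref{cor:detect}.
\end{proof}

\subsection{Separation of strongly unmixed modules}

\begin{theorem}\label{thm:sep}
For finite sets $\cM,\cN$ of simple modules in $\sC$, the following are equivalent:
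\begin{enumerate}
\item $\fd(\sD^kM,N)=0$ for all $k\ge1$, $M\in\cM$ and $N\in\cN$;
\item $\cM\subseteq\Irr_+(\bL)$ and $\cN\subseteq\Irr_-(\bL)$ for some $\bL\in\bL^0\Br$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (2)$\Rightarrow$(1) holds for any datum, by \eqref{eq:far} and subadditivity.

Assume (1). Consider the pairs $(\bL,r)$ with $\bL\in\bL^0\Br$ and $r\in\N$ such that
\[
\cM\subseteq\Irr_+(\bL),\qquad \sD^{-r}\cN\subseteq\Irr_-(\bL).
\]
Such pairs exist because parameters have finite support: take $\bL=\bL^0\Delta^{-n}$ with $n$ large, and then $r$ large. Choose one with $r$ minimal, and suppose $r\ge1$.

Let $\bL'$ be as in Lemma~\ref{lem:sweep}. Since $(\bL',r-1)$ is not one of our pairs, there is $N\in\cN$ with $\sD^{1-r}N\notin\Irr_-(\bL')$. The lemma, applied to $X=\sD^{-r}N$, gives $Y\in\cM$ with
\[
\fd(\sD^rY,N)=\fd(Y,X)>0.
\]
This contradicts (1). Hence $r=0$, which is (2).
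\end{proof}

\begin{corollary}\label{cor:heart}
Let $\cM$ be a finite set of simple modules in $\sC$. The following are equivalent:
\begin{enumerate}
\item $\fd(\sD^kM,N)=0$ for all $k\ge2$ and $M,N\in\cM$;
\item there is a datum $\bL$ such that every $M\in\cM$ is the image of a simple $R$-module under $F_\bL$.
\end{enumerate}
In this case $\bL$ can be chosen in $\bL^0\Br$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:basic} and \ref{lem:pm}, condition (2) for $\bL$ says that $\cM\subseteq\Irr_+(\bL)$ and $\sD^{-1}\cM\subseteq\Irr_-(\bL)$. Apply Theorem~\ref{thm:sep}, and the first sentence of its proof, with $\cN=\sD^{-1}\cM$.
\end{proof}

\begin{remark}
Let $(M,N)$ be a strongly unmixed pair of simple modules. By Theorem~\ref{thm:sep} and Lemma~\ref{lem:basic}(3), the head of $M\otimes N$ is simple, it is the socle of $N\otimes M$, and it occurs only once. For a pair in which one module is real, simplicity of the head and of the socle is the theorem of \cite{KKKO15}. Here neither module needs to be real.
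\end{remark}

\section{Classification of root modules}\label{sec:class}

In this section, we prove Theorem~\ref{thm:A}. The separation theorem places the root modules in the image of one duality functor, and one further sequence of reflections makes them members of the datum.

\subsection{Proof of the classification}

\begin{theorem}\label{thm:class}
Let $\cM$ be a finite set of root modules in $\sC$ such that $\fd(\sD^kM,N)=0$ for all $k\ne0$ and all distinct $M,N\in\cM$. Then all modules in $\cM$ are members of one datum in $\bL^0\Br$.
\end{theorem}

\begin{proof}
By \eqref{eq:root} and the hypothesis, $\fd(\sD^kM,N)=0$ for all $k\ge2$ and all $M,N\in\cM$. Theorem~\ref{thm:sep} gives $\bL\in\bL^0\Br$ with
\[
\cM\subseteq\Irr_+(\bL),\qquad \sD^{-1}\cM\subseteq\Irr_-(\bL).
\]
Let $\bL'$ be as in Lemma~\ref{lem:sweep}. We claim that each $N\in\cM$ is a member of $\bL'$.

Set $X=\sD^{-1}N\in\Irr_-(\bL)$. The module $\sD X=N$ is nontrivial and lies in $\Irr_+(\bL')$, so it does not lie in $\Irr_-(\bL')$. Let $j\in I$ and $Y\in\cM$ be given by Lemma~\ref{lem:sweep}. Then $\fd(\sD^{-1}N,Y)>0$, and the hypothesis forces $Y=N$. Proposition~\ref{prop:contraction} now provides a nonzero morphism
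\[
h\colon\sD^{-1}N\otimes N\longrightarrow X'\otimes Y',\qquad X'\in\Irr_-(\bL'),\quad Y'\in\Irr_+(\bL'),
\]
and the module $Z=N\nabla\sD^{-1}N$ is not a composition factor of its target.

The source of $h$ has length $2$, by \eqref{eq:root} and Proposition~\ref{prop:d}(4). It has the quotient $\one$, by evaluation. It also has the socle $Z$, which is nontrivial because its parameter is nonzero. So its composition factors are $\one$ and $Z$, and the image of $h$ is isomorphic to $\one$. By \eqref{eq:adj1},
\[
\Hom(\sD^{-1}X',Y')\cong\Hom(\one,X'\otimes Y')\ne0.
\]
Thus $X'=\sD Y'$ lies in $\Irr_-(\bL')\cap\Irr_+(\bL')=\{\one\}$, and so $Y'=\one$. By the definition of $Y'$, the parameter of $N$ for $\bL'$ and a word beginning with $j$ is $\be_1$. That is, $N=L'_j$.
\end{proof}

\subsection{Cartan matrices of strong duality data}

\begin{corollary}\label{cor:Cartan}
Let $\cM$ be as in Theorem~\ref{thm:class}. Then the matrix
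\[
\big(2\delta_{M,N}-\fd(M,N)\big)_{M,N\in\cM}
\]
is a principal submatrix of $C$. Consequently, $\sC$ contains a strong duality datum of a given type if and only if the corresponding Dynkin diagram is a full subdiagram of that of $C$.
\end{corollary}

\begin{proof}
Suppose $L$ is a member of a datum. Then $\fd(L,L)=0$, since $L$ is real \cite[\S3]{KKOP20}. The first claim now follows from Theorem~\ref{thm:class}. Conversely, any subfamily of $\bL^0$ is a strong duality datum.
\end{proof}

Thus root subsystems which are not parabolic cannot be realized. For example, there is no strong duality datum of type $A_1^4$ when $\fg$ has type $D_4^{(1)}$, and none of type $A_8$ or $D_8$ when $\fg$ has type $E_8^{(1)}$.

\section{Reflections attached to root modules}\label{sec:refl}

In this section, we determine when two data share a member, and deduce Theorem~\ref{thm:B}.

\subsection{An order on data}

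Write $\bL\le\bL'$ if all members of $\bL'$ lie in $\Irr_+(\bL)$, or equivalently if $\Irr_+(\bL')\subseteq\Irr_+(\bL)$. This relation is transitive. By \eqref{eq:mono} we have $\bL\le\bL\sigma_i$ and $\bL\sigma_i\not\le\bL$.

\begin{lemma}\label{lem:join}
For $i\ne j$, we have $\Irr_+(\bL\sigma_i)\cap\Irr_+(\bL\sigma_j)=\Irr_+(\bL\Delta_{ij})$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ follows from \eqref{eq:mono}. Let $Y$ lie in the intersection, and let $t\in\{2,3\}$ be the length of $\Delta_{ij}$. Choose words $\bi$ and $\bj$ whose first $t$ letters are $i,j,\dots$ and $j,i,\dots$ alternately. Splitting the $\bi$-parameter of $Y$ into its parts supported in $\Z_{>t}$ and in $[1,t]$, we write $Y=Y_1\nabla Y_0$. By Lemma~\ref{lem:pm} we have $Y_1\in\Irr_+(\bL\Delta_{ij})$, so it suffices to show that $Y_0=\one$.

The first $t$ modules $S_k(\bL,\bi)$ are $L_i,L_j$ if $t=2$, and $L_i,L_i\nabla L_j,L_j$ if $t=3$. So $Y_0$ is a composition factor of a tensor product of copies of $L_i$ and $L_j$. These two modules are $S_t(\bL,\bj)$ and $S_1(\bL,\bj)$, so the $\bj$-parameter of $Y_0$ is also supported in $[1,t]$, by Lemma~\ref{lem:basic}(2). The $\bj$-parameter of $Y_1$ is supported in $\Z_{>t}$, by Lemma~\ref{lem:pm}.

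Hence, for each of the two words, $Y_0$ has the same first coordinate as $Y$, and this coordinate is $0$. Corollary~\ref{cor:detect} gives $\fd(\sD^{-1}L_m,Y_0)=0$ for $m\in\{i,j\}$. For the other $m\in I$ the same holds by \eqref{eq:far} and subadditivity. Now Lemma~\ref{lem:basic}(4) and Proposition~\ref{prop:F} give $Y_0=\one$.
\end{proof}

The following statement is the counterpart of the argument in \cite{BT11}. It contains the faithfulness of the action, which for quantum Grothendieck rings is the subject of \cite{KKOP25}.

\begin{proposition}\label{prop:order}
For a datum $\bL$ and $b\in\Br$, we have $\bL\le\bL b$ if and only if $b\in\Br^+$.
\end{proposition}

\begin{proof}
The ``if'' part is clear. We first prove, for all data $\bL$ and by induction on the length of $g\in\Br^+$, that
\begin{equation}\label{eq:div}
\bL\sigma_i\le\bL g\ \Longrightarrow\ g\in\sigma_i\Br^+.
\end{equation}
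The hypothesis rules out $g=1$, so write $g=\sigma_jg'$ with $g'\in\Br^+$. We may assume $j\ne i$. Then $\bL\Delta_{ij}\le\bL g$ by Lemma~\ref{lem:join}. In particular $(\bL\sigma_j)\sigma_i\le(\bL\sigma_j)g'$, so $g'=\sigma_ig''$ with $g''\in\Br^+$ by induction. If $c_{ij}=-1$, we also have $(\bL\sigma_j\sigma_i)\sigma_j\le(\bL\sigma_j\sigma_i)g''$, so $g''\in\sigma_j\Br^+$. In both cases $g\in\Delta_{ij}\Br^+\subseteq\sigma_i\Br^+$.

Now suppose $\bL\le\bL b$. Write $b=g^{-1}h$ with $g,h\in\Br^+$ and $g$ of minimal length, and set $\bL'=\bL g^{-1}$. If $g\in\sigma_i\Br^+$, then $\bL'\sigma_i\le\bL'g\le\bL'h$. So $h\in\sigma_i\Br^+$ by \eqref{eq:div}, against the minimality. Hence $g=1$.
\end{proof}

\subsection{Data with a common member}

The moves by $\sigma_j\sigma_i$ in the next proof are the elementary ribbons familiar from the study of centralizers in braid groups \cite{FRZ96, Pa97}.

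\begin{proposition}\label{prop:ribbon}
Let $\bL$ be a datum, $b\in\Br$ and $i,m\in I$. Then $(\bL b)_m=\sD^kL_i$ for some $k\in\Z$ if and only if $b\sigma_m=\sigma_ib$.
\end{proposition}

\begin{proof}
By \eqref{eq:refl} and Lemma~\ref{lem:action}, neither condition changes when $b$ is multiplied on the right by a power of $\sigma_m$ or of $\Delta^2$.

Suppose $(\bL b)_m=\sD^kL_i$. Replacing $b$ by $b\sigma_m^{-k}$, we may assume $k=0$. Next we reduce to the case $b\in\Br^+$. Put $\bL'=\bL b$ and $b_n=b\sigma_m^{-2n}\Delta^{2n}$, so that $(\bL b_n)_m=L_i$. By \eqref{eq:refl}, every member of $\bL b_n$ is a composition factor of a tensor product of the modules
\[
\sD^{2n}L'_p\quad(p\ne m),\qquad \sD^tL_i\quad(0\le t\le 2n).
\]
For large $n$ all of these lie in $\Irr_+(\bL)$. Then $\bL\le\bL b_n$, and $b_n\in\Br^+$ by Proposition~\ref{prop:order}. We replace $b$ by $b_n$.

So let $b\in\Br^+$ and $(\bL b)_m=L_i$. We prove $b\sigma_m=\sigma_ib$ by induction on the length of $b$, for all data and indices at once. If $b=1$, then $m=i$ by \eqref{eq:far}. Otherwise write $b=\sigma_jb'$ with $b'\in\Br^+$. All members of $\bL b$, including $L_i$, lie in $\Irr_+(\bL\sigma_j)$. Hence $j\ne i$ by \eqref{eq:mono}.

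Case (1): $c_{ij}=0$. Then $(\bL\sigma_j)_i=L_i$. By induction $b'\sigma_m=\sigma_ib'$, and so $b\sigma_m=\sigma_ib$.

Case (2): $c_{ij}=-1$. For $p\ne m$, we have $\fd(\sD^{-1}L_i,(\bL b)_p)=0$ by \eqref{eq:far} for the datum $\bL b$. So $(\bL b)_p\in\Irr_+(\bL\sigma_i)$ by Corollary~\ref{cor:detect}. Lemma~\ref{lem:join} then gives
\[
(\bL b)_p\in\Irr_+(\bL\Delta_{ij})\subseteq\Irr_+(\bL\sigma_j\sigma_i).
\]
The remaining member $L_i$ equals $(\bL\sigma_j\sigma_i)_j$, so it lies in $\Irr_+(\bL\sigma_j\sigma_i)$ too. By Proposition~\ref{prop:order}, $b=\sigma_j\sigma_ib''$ with $b''\in\Br^+$. The induction hypothesis for the datum $\bL\sigma_j\sigma_i$ gives $b''\sigma_m=\sigma_jb''$. Hence $b\sigma_m=\sigma_j\sigma_i\sigma_jb''=\sigma_ib$.

Conversely, suppose $b\sigma_m=\sigma_ib$. We may assume $b\in\Br^+$, and again use induction on its length, the case $b=1$ being clear. Write $b=\sigma_jb'$ with $b'\in\Br^+$. If $j=i$ or $c_{ij}=0$, then $b'\sigma_m=\sigma_ib'$ and $(\bL\sigma_j)_i\in\{\sD L_i,L_i\}$, so we are done by induction. If $c_{ij}=-1$, then $\sigma_ib=b\sigma_m$ lies in $\sigma_i\Br^+\cap\,\sigma_j\Br^+=\Delta_{ij}\Br^+$. So $b=\sigma_j\sigma_ib''$ with $b''\in\Br^+$, and $b''\sigma_m=\sigma_jb''$. Since $(\bL\sigma_j\sigma_i)_j=L_i$, induction applies once more.
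\end{proof}

\subsection{The elements $\sigma_L$}

\begin{theorem}\label{thm:sigma}
There is a unique map $L\mapsto\sigma_L$ from the root modules of $\sC$ to $\Br$ such that
\[
\sigma_L=b\sigma_ib^{-1}\quad\text{whenever}\quad L=(\bL^0b)_i.
\]
Its image is the conjugacy class of the generators, and its fibres are the $\sD$-orbits. For root modules $L,L'$, we have
\begin{enumerate}
\item $\sigma_L\sigma_{L'}=\sigma_{L'}\sigma_L$, if $\fd(\sD^kL,L')=0$ for all $k$;
\item $\sigma_L\sigma_{L'}\sigma_L=\sigma_{L'}\sigma_L\sigma_{L'}$, if $\fd(\sD^kL,L')=\delta_{k,0}$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every root module has the form $(\bL^0b)_i$, by Theorem~\ref{thm:class}. Apply Proposition~\ref{prop:ribbon} to the datum $\bL^0b$ and the element $b^{-1}b'$. It shows that $(\bL^0b)_i$ and $(\bL^0b')_m$ lie in the same $\sD$-orbit if and only if $b\sigma_ib^{-1}=b'\sigma_m(b')^{-1}$. This proves the claims about the map.

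In (1) and (2) we have $L\ne L'$, by \eqref{eq:root}. Theorem~\ref{thm:class} applies to $\{L,L'\}$, so $L=(\bL^0b)_i$ and $L'=(\bL^0b)_j$ for a common $b$. Here $c_{ij}=-\fd(L,L')$, and the relations are the conjugates by $b$ of defining relations of $\Br$.
\end{proof}

\subsection{Automorphisms of the Grothendieck ring}

We recall the action of $\Br$ on $K(\sC)$, which is the classical counterpart of the action in \cite{KKOP21, KKOP24b}. The following construction covers all types at once.

For a datum $\bL$ and a word $\bi$, the classes $[P(\ba)]$ form a basis of $K(\sC)$. This follows from Theorem~\ref{thm:PBW}(3), since the lexicographic order is a well-order on the parameters supported in a given finite interval. So $K(\sC)$ is the polynomial ring over $\Z$ in the classes $[S_k(\bL,\bi)]$. For two data $\bL,\bL'$, define a ring automorphism $\theta_{\bL,\bL'}$ of $K(\sC)$ by
\[
\theta_{\bL,\bL'}[S_k(\bL,\bi)]=[S_k(\bL',\bi)]\qquad(k\in\Z).
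\]
It commutes with $\sD$. The classes of the cuspidal $R$-modules generate the Grothendieck ring of $R$-gmod with the grading forgotten, so
\begin{equation}\label{eq:thetaF}
\theta_{\bL,\bL'}[F_\bL(N)]=[F_{\bL'}(N)]\qquad\text{for all }N\in R\text{-gmod}.
\end{equation}
These two properties determine $\theta_{\bL,\bL'}$, which is therefore independent of $\bi$. Using a word beginning with $i$ and Theorem~\ref{thm:PBW}(4), we get $\theta_{\bL\sigma_i,\bL'\sigma_i}=\theta_{\bL,\bL'}$. Hence
\begin{equation}\label{eq:thetac}
\theta_{\bL c,\bL'c}=\theta_{\bL,\bL'}\qquad\text{for all }c\in\Br.
\end{equation}
Set $T_b=\theta_{\bL^0,\bL^0b}$. By \eqref{eq:thetac},
\[
T_bT_c=\theta_{\bL^0c,\bL^0bc}\,\theta_{\bL^0,\bL^0c}=T_{bc}.
\]

\begin{theorem}\label{thm:T}
For a root module $L$, set $T_L=T_{\sigma_L}$.
\begin{enumerate}
\item The ring automorphisms $T_L$ commute with $\sD$ and satisfy \eqref{eq:R1}--\eqref{eq:R2}.
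\item We have $T_L[L]=[\sD L]$. For a root module $L'$, we have $T_L[L']=[L']$ under the hypothesis of \eqref{eq:R1}, and $T_L[L']=[L\nabla L']$ under the hypothesis of \eqref{eq:R2}.
\item Each $T_L$ permutes the classes of root modules. It also permutes the classes of the simple modules $M$ with $\fd(\sD^kM,M)=0$ for all $k\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:sigma}. For (2), let $\bL=\bL^0c$ be any datum in the orbit with $L_i=L$. By \eqref{eq:thetac},
\[
T_L=\theta_{\bL^0,\bL^0c\sigma_ic^{-1}}=\theta_{\bL,\bL\sigma_i}.
\]
So $T_L[L_j]=[(\bL\sigma_i)_j]$ for all $j$, by \eqref{eq:thetaF}. By Theorem~\ref{thm:class} we can choose $\bL$ so that $L'$ is a member as well, and (2) follows from \eqref{eq:refl}.

Finally, \eqref{eq:thetaF} and \eqref{eq:thetac} give $T_b[F_{\bL^0c}(N)]=[F_{\bL^0bc}(N)]$ for all $b,c\in\Br$. Taking $N=L(j)$ and using Theorem~\ref{thm:class} gives the first claim in (3). Taking $N$ to be an arbitrary simple module and using Corollary~\ref{cor:heart} gives the second.
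\end{proof}

\begin{remark}\label{rem:functor}
The identities in Theorem~\ref{thm:sigma} hold in $\Br$ itself. So they also attach reflections satisfying \eqref{eq:R1}--\eqref{eq:R2} to all root modules in the actions of $\Br$ on the quantum Grothendieck ring \cite{KKOP21, JLO23, KKOP24b} and on the extended crystal \cite{Pa23}.

The same applies to functors. Suppose $\sS_i$ $(i\in I)$ are monoidal autoequivalences of $\sC$ which satisfy the braid relations up to isomorphism and send $L^0_j$ to $(\bL^0\sigma_i)_j$. Then each $b\in\Br$ determines an autoequivalence $\sS_b$ up to isomorphism, and the functors $\sS_L:=\sS_{\sigma_L}$ satisfy \eqref{eq:R1}--\eqref{eq:R2}. Monoidal autoequivalences commute with the reflections \eqref{eq:refl}, so $\sS_b$ sends $\bL^0c$ to $\bL^0bc$. Thus $\sS_L$ is conjugate to some $\sS_i$ by an autoequivalence sending $L_i^0$ to $L$. What remains of the conjecture of \cite{KKOP21} is the construction of these finitely many functors $\sS_i$, which we have not addressed.
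\end{remark}

\end{document}
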